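\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,booktabs,parskip}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\HH{HH}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\im{im}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\qgr{qgr}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\tr{tr}
\newcommand\ab{\mathrm{ab}}
\newcommand\rH{\mathrm{H}}
\newcommand\Ga{\mathbf{G}_{\mathrm{a}}}
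\newcommand\Gm{\mathbf{G}_{\mathrm{m}}}
\newcommand\PP{\mathbb{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\tp{\mathsf{T}}
\newcommand\plane[1]{P\textsubscript{#1}}
\newcommand\quadric[1]{Q\textsubscript{#1}}

\title{Hochschild cohomology of noncommutative planes\\ and quadrics by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Belmans' description of the Hochschild cohomology of noncommutative planes (resp.\ quadrics). The first cohomology group turns out to be the annihilator in~$\fsl_3$ (resp.\ $\fsl_2\oplus\fsl_2$) of the equation of the point scheme. For quadrics its dimension is given by one formula in the Segre symbol, which corrects four of the thirteen values in the original table.
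\end{abstract}

\section{Introduction}
\label{section:introduction}
Three-dimensional Artin--Schelter regular algebras generated in degree one are either quadratic or cubic \cite{AS,ATV}, and accordingly their categories~$\qgr A$ behave like coherent sheaves on~$\PP^2$ or on~$\PP^1\times\PP^1$. To reach all deformations of these two surfaces one lets~$A$ be a~$\mathbb{Z}$-algebra, following Bondal--Polishchuk \cite{BP} and Van den Bergh \cite{VdB}. The resulting categories are the \emph{noncommutative planes} and \emph{noncommutative quadrics}. Except in the two commutative cases they come with a curve~$C$, the point scheme, which is cut out by a cubic form (resp.\ a form of bidegree~$(2,2)$)~$f$ and carries two (resp.\ three) line bundles.

The Hochschild cohomology of these categories, in the sense of Lowen--Van den Bergh \cite{LV}, was studied by Belmans \cite{Belmans}. His main result is that it lives in degrees~$0,1,2$, that the dimension of~$\HH^1$ determines that of~$\HH^2$, and that~$\HH^1$ is the Lie algebra of the group of automorphisms of~$C$ preserving the line bundles, whose dimension he lists for each of the~$9+13$ types of curve. The proof combines a Lefschetz formula, the equivalences of categories of \cite{BP,VdB}, the table of automorphism groups in \cite{BP}, and a study of the action of~$\Aut C$ on~$\Pic C$ for every type of~$(2,2)$-divisor. We know of no other proof. The later computations for weighted down-up algebras \cite{IU,IM} refer to \cite{Belmans} when the generators have degree one.

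In this paper we prove the result by way of the isomorphism of Lie algebras
\begin{equation}
  \label{equation:main}
  \HH^1_\ab(\qgr A)\cong\fg_f:=\{\xi\in\fg\mid\xi f=0\},\qquad\fg=\fsl_3\text{ (resp.\ }\fsl_2\oplus\fsl_2\text{)}.
\end{equation}
The key step is to take the trace of an identity between matrices of size~$9$ (resp.~$4$). No automorphism group of a curve has to be computed. For planes it remains to find the linear relations between the partial derivatives of~$f$. For quadrics~$\fg_f$ is the centraliser in~$\fso_4$ of a symmetric matrix, and no case distinction is needed to find its dimension.

The outcome is recorded in tables~\ref{table:planes} and~\ref{table:quadrics}. The first agrees with \cite[table~1]{Belmans}. The second \emph{differs from \cite[table~2]{Belmans} in four rows}, where the dimensions given there are too large by one. In those rows we prove the corrected statement, and remark~\ref{remark:correction} locates the discrepancy.

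\begin{table}[t]
  \centering\small
  \begin{tabular}{llcc}
    \toprule
    & point scheme & $\dim\HH^1_\ab$ & $\dim\HH^2_\ab$ \\
    \midrule
    \plane1 & smooth cubic & 0 & 2 \\
    \plane2 & cuspidal cubic & 0 & 2 \\
    \plane3 & nodal cubic & 0 & 2 \\
    \plane4 & triangle & 2 & 4 \\
    \plane5 & three concurrent lines & 2 & 4 \\
    \plane6 & conic and secant line & 1 & 3 \\
    \plane7 & conic and tangent line & 1 & 3 \\
    \plane8 & triple line & 5 & 7 \\
    \plane9 & double line and line & 3 & 5 \\
    \midrule
    & $\PP^2$ & 8 & 10 \\
    \bottomrule
  \end{tabular}
  \caption{Dimensions for noncommutative planes}
  \label{table:planes}
\end{table}

\begin{table}[t]
  \centering\small
  \begin{tabular}{llccc}
    \toprule
    & point scheme & Segre symbol & $\dim\HH^1_\ab$ & $\dim\HH^2_\ab$ \\
    \midrule
    \quadric1 & smooth curve & $[1,1,1,1]$ & 0 & 3 \\
    \quadric2 & cuspidal curve & $[3,1]$ & 0 & 3 \\
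    \quadric3 & nodal curve & $[2,1,1]$ & 0 & 3 \\
    \quadric4 & two transversal conics & $[(1,1),1,1]$ & 1 & 4 \\
    \quadric5 & two tangent conics & $[(2,1),1]$ & 1 & 4 \\
    \quadric6 & conic and two lines forming a triangle & $[2,(1,1)]$ & 1 & 4 \\
    \quadric7$^*$ & conic and two lines through one point & $[(3,1)]$ & 1 & 4 \\
    \quadric8 & quadrangle & $[(1,1),(1,1)]$ & 2 & 5 \\
    \quadric9$^*$ & twisted cubic and secant line & $[2,2]$ & 0 & 3 \\
    \quadric{10}$^*$ & twisted cubic and tangent line & $[4]$ & 0 & 3 \\
    \quadric{11} & double conic & $[(1,1,1),1]$ & 3 & 6 \\
    \quadric{12} & two double lines & $[(2,1,1)]$ & 3 & 6 \\
    \quadric{13}$^*$ & double line and two disjoint lines & $[(2,2)]$ & 2 & 5 \\
    \midrule
    & $\PP^1\times\PP^1$ & $[(1,1,1,1)]$ & 6 & 9 \\
    \bottomrule
  \end{tabular}
  \caption{Dimensions for noncommutative quadrics; the corrected rows are starred}
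  \label{table:quadrics}
\end{table}

Several ingredients come from elsewhere. The passage to a finite-dimensional algebra is the one in \cite{Belmans}, and encoding its relations in a tensor goes back to \cite{BP,VdB}. Our three-term complex is the infinitesimal form of the moduli of relations of Abdelgadir--Okawa--Ueda \cite{AOU}. The matrix of size~$9$ is Strassen's \cite{Strassen}, in the invariant form due to Ottaviani \cite{Ottaviani}. The matrix of size~$4$, with its~$\mathrm{SO}_4\times\mathrm{SO}_4$-symmetry, appears in the classification of four qubits \cite{VDDV}, and was applied to the moduli of noncommutative quadrics by Okawa--Ueda \cite{OU}.

In section~\ref{section:preliminaries} we fix notation and state what we take from the literature. In section~\ref{section:hh} we state the theorem, prove its general part, and construct the map in \eqref{equation:main}. In section~\ref{section:aut} we show that this map is bijective and compute its target, first for planes and then for quadrics.

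\paragraph{Conventions}
As in \cite{Belmans}, the field~$k$ is algebraically closed and~$6\neq0$ in~$k$. We write~$\PP(V)$ for the space of lines in~$V^\vee$. References to \cite{Belmans} are to the arXiv version.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Regular \texorpdfstring{$\mathbb{Z}$}{Z}-algebras and their point schemes}
Let~$A=\bigoplus_{i\leq j}A_{i,j}$ be a three-dimensional quadratic (resp.\ cubic) Artin--Schelter regular~$\mathbb{Z}$-algebra in the sense of \cite{VdB}, and put
\[
  (m,r)=(2,3)\qquad\text{resp.}\qquad(m,r)=(3,2).
\]
The simple quotient~$S_i$ of~$P_i=e_iA$ has a minimal resolution
\begin{equation}
  \label{equation:resolution}
  0\to P_{i+m+1}\to P_{i+m}^{\oplus r}\to P_{i+1}^{\oplus r}\to P_i\to S_i\to0,
\end{equation}
and~$\Ext^\bullet_{\Gr A}(S_l,P_i)=0$ unless~$l=i-m-1$. The algebra is noetherian of global dimension~$3$, and~$\qgr A$ is the quotient of its category of noetherian modules by the finite-dimensional ones. Set
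\[
  V_i=A_{i,i+1}\quad(0\leq i<m),\qquad U=V_0\otimes\dots\otimes V_{m-1},\qquad R=\ker(U\to A_{0,m}).
\]
The spaces~$V_i$ and~$R$ have dimension~$r$. The \emph{point scheme}~$C$ is the zero scheme of~$R$ in~$Y=\prod_{i<m}\PP(V_i)$, and~$\cL_i$ is the pullback to~$C$ of~$\cO_{\PP(V_i)}(1)$. Omitting the last factor of~$Y$ gives a surface~$X=\PP^2$ (resp.~$\PP^1\times\PP^1$).

From the classification in \cite{BP} and \cite[propositions~1.1 and~1.2]{VdB} our proof uses only the following.

\begin{proposition}[Bondal--Polishchuk, Van den Bergh]
  \label{proposition:input}
  One of the following holds.
  \begin{enumerate}
    \item $A$ is \emph{linear}: for some identification~$V_0=V_{m-1}$, the space~$R$ consists of the tensors which are alternating in the first and last factor.
    \item $A$ is \emph{elliptic}: the two projections which omit the first or the last factor of~$Y$ embed~$C$ as a cubic (resp.\ a~$(2,2)$-divisor), and~$\cL_0$ and~$\cL_{m-1}$ have the same degree on every irreducible component of~$C$.
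  \end{enumerate}
\end{proposition}

In the second case~$(C,\cL_0,\dots,\cL_{m-1})$ is called the elliptic triple (resp.\ quadruple) of~$A$.

\subsection{The exceptional collection}
Let~$Q$ be the quiver with vertices~$0,\dots,m$ whose arrows from~$i$ to~$i+1$ form a basis of~$V_i$. Then
\[
  B:=\bigoplus_{0\leq i\leq j\leq m}A_{i,j}=kQ/R.
\]
Here~$R$ is already an ideal, as it consists of combinations of paths of maximal length. The next reduction is standard (see \cite{BP,MN} for the exceptional collection), and we recall the reason.

\begin{proposition}
  \label{proposition:tilting}
  There is an isomorphism~$\HH^\bullet_\ab(\qgr A)\cong\HH^\bullet(B)$ respecting the Lie brackets.

  \begin{proof}
    Let~$0\leq i,j\leq m$. The composition factors~$S_l$ of~$P_j/(P_j)_{\geq n}$ have~$l\geq0>i-m-1$, so
    \[
      \Ext^\bullet_{\qgr A}(P_j,P_i)=\varinjlim_n\Ext^\bullet_{\Gr A}((P_j)_{\geq n},P_i)=\Ext^\bullet_{\Gr A}(P_j,P_i)=A_{i,j}.
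    \]
    By \eqref{equation:resolution} the objects~$P_0,\dots,P_m$ generate all~$P_i$, hence all of~$\mathbf{D}^{\mathrm{b}}(\qgr A)$. Their sum is thus a tilting object with endomorphism algebra~$B$. The Hochschild cohomology of an abelian category is that of its bounded derived dg~category \cite[theorem~6.1]{LV}, which is that of the endomorphism algebra of a tilting object \cite{Keller}.
  \end{proof}
\end{proposition}

\subsection{The tensor of relations}
Put~$V_m=R^\vee$, and let~$w\in V_0\otimes\dots\otimes V_m$ be the tensor given by the inclusion~$R\subset U$. After choosing bases of~$V_{m-1}$ and~$V_m$ it becomes an~$r\times r$ matrix~$M$ with entries in~$V_0$ (resp.~$V_0\otimes V_1$). We view the entries as forms on~$X$ and set
\[
  f=\det M,\qquad\fg=\fsl(V_0)\quad\text{(resp.\ }\fsl(V_0)\oplus\fsl(V_1)\text{)}.
\]
If~$A$ is linear then~$f=0$. If~$A$ is elliptic, the fibres of~$C\to X$ are the projectivised kernels of~$M$, so~$M$ has corank at most one everywhere. It is then locally equivalent to~$\operatorname{diag}(1,\dots,1,f)$, and~$f$ is an equation for the subscheme~$C\subset X$.

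The following nondegeneracy is known from \cite{BP,VdB}. It follows quickly from proposition~\ref{proposition:input}.

\begin{lemma}
  \label{lemma:geometric}
  In the quadratic case, the contraction of~$w$ with a nonzero element of any~$V_i^\vee$ has rank at least two. In the cubic case, the contraction of~$w$ with a nonzero pure tensor in~$V_0^\vee\otimes V_1^\vee$ or in~$V_2^\vee\otimes V_3^\vee$ is nonzero.

  \begin{proof}
    If~$A$ is linear then~$w$ is a volume form (resp.\ the product of nondegenerate tensors in~$V_0\otimes V_2$ and~$V_1\otimes V_3$), and the claim is clear. Let~$A$ be elliptic. A failure not involving~$V_m$ gives a line in~$C$ which is contracted by one of the two projections. A failure involving~$V_m$ gives a nonzero relation~$g\otimes v$ with~$v\in V_{m-1}$. Extend it to a basis of~$R$. Then~$v$ and the other~$r-1$ basis elements cut out a complete intersection curve inside~$C$, on which~$\cL_0$ and~$\cL_{m-1}$ have degrees~$2$ and~$1$ (resp.~$1$ and~$0$). Both conclusions contradict proposition~\ref{proposition:input}.
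  \end{proof}
\end{lemma}

\subsection{Segre symbols}
\label{subsection:segre}
Write~$\PP^1\times\PP^1$ as the quadric~$v^\tp v=0$ in~$\PP^3$. A form of bidegree~$(2,2)$ is the restriction of~$v^\tp Nv$ for a symmetric~$4\times4$ matrix~$N$, unique up to adding a scalar matrix. Its \emph{Segre symbol} lists the sizes~$n_{\lambda,1}\geq n_{\lambda,2}\geq\dots$ of the Jordan blocks of~$N$, with parentheses around blocks that share an eigenvalue~$\lambda$. The classical dictionary between symbols and curves \cite[chapter~XIII]{HP} is reproduced in table~\ref{table:quadrics}. It is the same as in \cite[table~3]{Belmans}, whose labels we keep.

\section{Hochschild cohomology as a stabiliser}
\label{section:hh}
An automorphism of~$(C,\cL_0,\dots,\cL_{m-1})$ is an automorphism~$\sigma$ of~$C$ with isomorphisms~$\sigma^*\cL_i\cong\cL_i$. Forgetting these isomorphisms, that is, dividing by~$\Gm^m$, gives the group scheme~$\Aut_\cL(C)$ of automorphisms of~$C$ preserving each~$\cL_i$.

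\begin{theorem}
  \label{theorem:main}
  Let~$A$ be a three-dimensional quadratic (resp.\ cubic) Artin--Schelter regular~$\mathbb{Z}$-algebra, and write~$\HH^i=\HH^i_\ab(\qgr A)$.
  \begin{enumerate}
    \item We have~$\HH^0=k$, $\HH^i=0$ for~$i\geq3$, and~$\dim\HH^2-\dim\HH^1=2$ (resp.~$3$).
    \item If~$A$ is elliptic, the group of automorphisms of~$B$ fixing the vertices is isomorphic to the automorphism group of~$(C,\cL_0,\dots,\cL_{m-1})$. Moreover~$\Out(B)\cong\Aut_\cL(C)$ and~$\HH^1\cong\Lie\Aut_\cL(C)$.
    \item The Lie algebra~$\HH^1$ is isomorphic to~$\fg_f$, and the dimensions are those of tables~\ref{table:planes} and~\ref{table:quadrics}.
  \end{enumerate}
\end{theorem}

\subsection{A three-term complex}
We let~$\xi=(\xi_i)\in\bigoplus_{i<m}\End(V_i)$ act on~$U$ by the Leibniz rule, and define
\[
  \fs=\Bigl\{\xi\in\bigoplus_{i<m}\fsl(V_i)\Bigm|\xi R\subset R\Bigr\}.
\]

\begin{proposition}
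  \label{proposition:complex}
  Part~1 of theorem~\ref{theorem:main} holds, and~$\HH^1\cong\fs$ as Lie algebras.

  \begin{proof}
    Put~$T=kQ$ and~$V=\bigoplus_{i<m}V_i$, and take tensor products over the span of the vertices. The standard exact sequence~$0\to T\otimes V\otimes T\to T\otimes T\to T\to0$ surjects onto the analogous complex for~$B$. As~$R$ sits in maximal length, the kernel is the complex~$0\to(R\otimes1)\oplus(1\otimes R)\to R$, whose only homology is a copy of~$R$ in the middle. Hence
    \[
      0\to R\to B\otimes V\otimes B\to B\otimes B\to B\to0
    \]
    is exact, with first map induced by~$v_0\cdots v_{m-1}\mapsto\sum_iv_0\cdots v_{i-1}\otimes v_i\otimes v_{i+1}\cdots v_{m-1}$. This is a projective bimodule resolution, since~$R$ is a sum of copies of the one-dimensional bimodule~$Be_0\otimes_ke_mB$. So~$\HH^\bullet(B)$ is the cohomology of
    \[
      k^{m+1}\to\bigoplus_{i<m}\End(V_i)\to\Hom_k(R,U/R).
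    \]
    The first map sends~$(\lambda_i)$ to the scalars~$(\lambda_i-\lambda_{i+1})$, and the second sends~$\xi$ to~$\xi|_R$ modulo~$R$. Thus~$\HH^0=k$, while~$\HH^1$ and~$\HH^2$ are the kernel and cokernel of
    \[
      \bigoplus_{i<m}\fsl(V_i)\to\Hom_k(R,U/R).
    \]
    These spaces have dimensions~$16$ and~$18$ (resp.~$9$ and~$12$). The kernel is~$\fs$, and the bracket on~$\HH^1$ is the commutator of derivations.
  \end{proof}
\end{proposition}

\subsection{Comparing automorphism groups}

\begin{proposition}
  \label{proposition:aut}
  If~$A$ is elliptic, then
  \begin{equation}
    \label{equation:sections}
    V_i=\rH^0(C,\cL_i),\qquad R=\ker\bigl(U\to\rH^0(C,\cL_0\otimes\dots\otimes\cL_{m-1})\bigr),
  \end{equation}
  and part~2 of theorem~\ref{theorem:main} holds.

  \begin{proof}
    The curve~$C$ has codimension~$r$ in~$Y$, so its ideal sheaf has a Koszul resolution with terms~$\bigwedge^jR\otimes\cO_Y(-j,\dots,-j)$ for~$1\leq j\leq r$. A line bundle on~$Y$ has no cohomology if one of its degrees lies strictly between~$-r$ and~$0$. This applies to all terms after twisting by~$\cO_{\PP(V_i)}(1)$, and to all terms except~$R\otimes\cO_Y$ after twisting by~$\cO_Y(1,\dots,1)$. This proves \eqref{equation:sections}.

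    The automorphisms of~$B$ fixing the vertices form the group~$G=\{g\in\prod_{i<m}\mathrm{GL}(V_i)\mid gR=R\}$. An element of~$G$ acts on~$Y$ and on its line bundles, and preserves~$C$. Conversely, an automorphism of~$(C,\cL_0,\dots,\cL_{m-1})$ acts on the~$V_i$ and preserves~$R$, by \eqref{equation:sections}. These constructions are mutually inverse, and remain so after base change to any commutative~$k$-algebra.

    Complete sets of primitive orthogonal idempotents of~$B$ are conjugate up to order, and no symmetry of~$Q$ moves a vertex. So every automorphism of~$B$ lies in~$G$ up to an inner one. The inner automorphisms in~$G$ are the conjugations by units~$\sum\lambda_ie_i$, and these form the group of scalars~$\Gm^m$. Hence~$\Out(B)=G/\Gm^m\cong\Aut_\cL(C)$, and the Lie algebra of~$G/\Gm^m$ is~$\fs$.
  \end{proof}
\end{proposition}

\subsection{A trace computation}
An element of~$\fs$ preserves the point scheme, so it rescales~$f$. The next lemma will show that it annihilates~$f$.

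\begin{lemma}
  \label{lemma:trace}
  Every~$\xi\in\fs$ has trace zero on~$R$.

  \begin{proof}
    Write~$\xi|_R=c+\eta$ with~$c\in k$ and~$\tr\eta=0$, and put~$\xi_m=-\eta^\vee\in\fsl(V_m)$. Then~$(\xi_0,\dots,\xi_m)w=cw$, and we must show that~$c=0$. We claim that there is a bilinear form~$\beta\colon E\times E'\to k$ between two spaces of all~$r\times r$ matrices such that:
    \begin{enumerate}
      \item[(i)] $\beta(au,u')+\beta(u,a'u')=c\,\beta(u,u')$, where~$a$ and~$a'$ are both of the form~$u\mapsto pu+uq$ with~$p,q$ traceless;
      \item[(ii)] all nonzero matrices in the kernels~$K\subset E$ and~$K'\subset E'$ of~$\beta$ are invertible.
    \end{enumerate}

    In the cubic case take~$E=V_0^\vee\otimes V_1^\vee$, $E'=V_2^\vee\otimes V_3^\vee$ and~$\beta=w$. Then (i) is the equation for~$w$ above, and (ii) is lemma~\ref{lemma:geometric}.

    In the quadratic case take~$E=\Hom(V_1,V_0)$ and~$E'=\Hom(V_2,V_0)$, and let~$\beta(u,u')$ be the image of~$(1\otimes u\otimes u')w$ in~$\bigwedge^3V_0\cong k$. Since~$\xi_0$ acts by zero on~$\bigwedge^3V_0$, we have (i) with~$au=u\xi_1-\xi_0u$ and~$a'u'=u'\xi_2-\xi_0u'$. If~$u\in K$, then~$(1\otimes u\otimes1)w$ is symmetric in its first two factors:
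    \[
      w(\phi,u^\vee\psi,-)=w(\psi,u^\vee\phi,-)\qquad\text{for all }\phi,\psi\in V_0^\vee.
    \]
    So~$w$ vanishes on~$\ker u^\vee\times\im u^\vee\times V_2^\vee$. If~$u$ has rank~$1$ or~$2$, one of the first two spaces is a line and the other a plane. Contracting~$w$ with the line then gives a tensor of rank at most one, contrary to lemma~\ref{lemma:geometric}. The same argument applies to~$K'$, which proves the claim.

    Every pencil of square matrices contains a singular one, so (ii) gives~$\dim K=\dim K'\leq1$. By (i) the kernels are stable under~$a$ and~$a'$. If~$u$ spans~$K$ and~$pu+uq=\lambda u$, then~$r\lambda=\tr(p+uqu^{-1})=0$. As~$a$ has trace zero on~$E$, it therefore has trace zero on~$E/K$, and likewise for~$a'$. On these quotients~$\beta$ is a perfect pairing, and taking traces in (i) gives
    \[
      c\cdot\rk\beta=0.
    \]
    But~$\rk\beta\in\{r^2,r^2-1\}\subset\{3,4,8,9\}$ is nonzero in~$k$.
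  \end{proof}
\end{lemma}

\begin{corollary}
  \label{corollary:map}
  The Lie algebra~$\fs$ is identified with the annihilator of~$w$ in~$\bigoplus_{i=0}^m\fsl(V_i)$. Omitting~$\xi_{m-1}$ and~$\xi_m$ defines a homomorphism~$\pi\colon\fs\to\fg_f$.

  \begin{proof}
    The equation~$(\xi,\xi_m)w=0$ says that~$\xi R\subset R$ and~$\xi_m=-(\xi|_R)^\vee$, so the first claim is lemma~\ref{lemma:trace}. In terms of~$M$ the equation reads~$\pi(\xi)M=-\xi_{m-1}M-M\xi_m^\tp$, where~$\pi(\xi)$ acts on the entries. Differentiating the determinant gives~$\pi(\xi)f=-(\tr\xi_{m-1}+\tr\xi_m)f=0$.
  \end{proof}
\end{corollary}

\section{Infinitesimal automorphisms}
\label{section:aut}
To finish the proof of theorem~\ref{theorem:main} we compute~$\fg_f$ and show that~$\pi$ is bijective.

\subsection{Noncommutative planes}
Let~$x,y,z$ be a basis of~$V_0$. We write elements of~$\fgl(V_0)$ as~$a\partial_x+b\partial_y+c\partial_z$ with~$a,b,c$ linear forms, and put
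\[
  \fh=\{\xi\in\fgl(V_0)\mid\xi f=0\},\qquad\text{so that}\qquad\fg_f=\fh\cap\fsl(V_0).
\]
The usual normal forms of the nine types of cubic are listed in table~\ref{table:syzygies}.

\begin{table}[ht]
  \centering\small
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{llll}
    \toprule
    & $f$ & basis of $\fg_f$ & basis of $\fh/\fg_f$ \\
    \midrule
    \plane1 & smooth & -- & -- \\
    \plane2 & $y^2z-x^3$ & -- & $y\partial_y-2z\partial_z$ \\
    \plane3 & $xyz+x^3+y^3$ & -- & -- \\
    \plane4 & $xyz$ & $x\partial_x-y\partial_y,\ y\partial_y-z\partial_z$ & -- \\
    \plane5 & $x^3+y^3$ & $x\partial_z,\ y\partial_z$ & $z\partial_z$ \\
    \plane6 & $xyz+z^3$ & $x\partial_x-y\partial_y$ & -- \\
    \plane7 & $x^2y+y^2z$ & $y\partial_x-2x\partial_z$ & $x\partial_x-2y\partial_y+4z\partial_z$ \\
    \plane8 & $x^3$ & $x\partial_y,\ x\partial_z,\ y\partial_z,\ z\partial_y,\ y\partial_y-z\partial_z$ & $z\partial_z$ \\
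    \plane9 & $x^2y$ & $x\partial_z,\ y\partial_z,\ x\partial_x-2y\partial_y+z\partial_z$ & $z\partial_z$ \\
    \bottomrule
  \end{tabular}
  \caption{Annihilators of ternary cubics}
  \label{table:syzygies}
\end{table}

\begin{lemma}
  \label{lemma:syzygies}
  For~$f\neq0$ the Lie algebras~$\fg_f\subset\fh$ are as in table~\ref{table:syzygies}.

  \begin{proof}
    We solve~$af_x+bf_y+cf_z=0$; Greek letters denote scalars.
    \begin{itemize}
      \item[\plane1] The partial derivatives are a regular sequence of quadrics, so they have no linear syzygy.
      \item[\plane2] We get~$a=\lambda y$ and~$2zb+yc=3\lambda x^2$. So~$\lambda=0$ and~$(b,c)=\mu(y,-2z)$.
      \item[\plane3] We get~$(a,b)\equiv\lambda(z,-3x)$ modulo~$y$ and~$(a,b)\equiv\mu(-3y,z)$ modulo~$x$. The coefficients of~$z$ give~$\lambda=\mu=0$, so~$a=b=c=0$.
      \item[\plane4] We get~$(a,b,c)=(\lambda x,\mu y,\nu z)$ with~$\lambda+\mu+\nu=0$.
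      \item[\plane6] We get~$c=\lambda z$ and~$ya+xb+\lambda(xy+3z^2)=0$. So~$\lambda=0$ and~$(a,b)=\mu(x,-y)$.
      \item[\plane7] We get~$b=-2\lambda y$ and~$2x(a-\lambda x)+y(c-4\lambda z)=0$. So~$(a-\lambda x,c-4\lambda z)=\mu(y,-2x)$.
    \end{itemize}
    In cases \plane5, \plane8 and \plane9 the form~$c$ is arbitrary, and the conditions are~$a=b=0$, $a=0$ and~$(a,b)=\lambda(x,-2y)$ respectively.
  \end{proof}
\end{lemma}

\begin{proposition}
  \label{proposition:planes}
  If~$A$ is quadratic, then~$\pi\colon\fs\to\fg_f$ is bijective.

  \begin{proof}
    If~$A$ is linear then~$R=\bigwedge^2V_0$ is preserved by every~$(\xi,\xi)$. If it is preserved by~$(0,\xi_1)$, then~$v\,\xi_1(v')=v'\xi_1(v)$ in~$k[x,y,z]$ for all~$v,v'\in V_0$, so~$\xi_1$ is scalar. This settles the linear case. Let~$A$ be elliptic.

    \emph{Injectivity.} An element~$(0,\xi_1)\in\fs$ induces the zero vector field on~$C$, because~$C$ embeds in~$\PP(V_0)$. So it acts~$\cO_C$-linearly on~$\cL_1$, that is, by a scalar. Since~$\xi_1$ is traceless, it is zero.

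    \emph{Surjectivity.} An element~$\xi\in\fh$ is a graded derivation of~$k[x,y,z]/(f)$. It defines a derivation~$\theta$ of~$\cO_C$ together with a lift to~$\cL_0$. Let~$g_{ij}$ be transition functions for~$\cN=\cL_1\otimes\cL_0^{-1}$. The obstruction to lifting~$\theta$ to~$\cN$ is the class of the cocycle~$\theta(g_{ij})/g_{ij}$, and this gives a linear map
    \[
      o\colon\fh\to\rH^1(C,\cO_C)\cong k.
    \]
    If~$o(\xi)=0$ then~$\theta$ lifts to~$\cL_1$. The lift acts on global sections by some~$\xi_1\in\End(V_1)$, and~$(\xi,\xi_1)$ preserves~$R$ by \eqref{equation:sections} and the Leibniz rule. Taking traceless parts, we find that~$\xi-\frac13\tr(\xi)\,\mathrm{id}$ lies in~$\im\pi\subset\fg_f$. This operator sends~$f$ to~$-\tr(\xi)f$, so~$\tr\xi=0$. We have shown that
    \[
      \ker o\subset\im\pi\subset\fg_f\subset\fh.
    \]
    As~$\ker o$ has codimension at most one in~$\fh$, we are done if~$\fg_f\neq\fh$, and also if~$\fh=0$. By lemma~\ref{lemma:syzygies} only \plane4 and \plane6 remain. There~$C$ is a union of smooth rational curves meeting in nodes, and~$\cN$ has degree zero on each of them. So~$\cN$ is glued from trivial bundles by constants at the nodes. The~$g_{ij}$ can then be chosen locally constant, and~$o=0$.
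  \end{proof}
\end{proposition}

Counting basis elements in table~\ref{table:syzygies} now gives table~\ref{table:planes}.

\subsection{Noncommutative quadrics}
The determinant is a nondegenerate quadratic form on each of~$E=V_0^\vee\otimes V_1^\vee$ and~$F=V_2\otimes V_3$, and its isotropic vectors are the pure tensors. This identifies~$\fg$ with~$\fso(E)$ and~$\fsl(V_2)\oplus\fsl(V_3)$ with~$\fso(F)$. In orthonormal bases~$w$ is a~$4\times4$ matrix~$W\colon E\to F$, and~$f(v)=\det(Wv)=v^\tp Nv$ on the quadric~$X$, where
\[
  N=W^\tp W.
\]
A skew matrix~$a$ annihilates~$f$ if and only if the symmetric matrix~$[N,a]$ is scalar. Having trace zero, it must then vanish. Together with corollary~\ref{corollary:map} this gives
\begin{equation}
  \label{equation:matrices}
  \fs=\{(a,b)\in\fso_4\oplus\fso_4\mid bW=Wa\},\qquad\fg_f=\{a\in\fso_4\mid Na=aN\},
\end{equation}
and~$\pi(a,b)=a$.

\begin{proposition}
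  \label{proposition:quadrics}
  If~$A$ is cubic, then~$\pi\colon\fs\to\fg_f$ is bijective.

  \begin{proof}
    Suppose that~$W$ is invertible. Given a skew matrix~$a$, the only candidate for~$b$ is~$WaW^{-1}$, and this is skew if and only if~$a$ commutes with~$W^\tp W$.

    Suppose that~$W$ is singular. By lemma~\ref{lemma:geometric} the kernels of~$W$ and~$W^\tp$ contain no nonzero isotropic vector, so they are non-isotropic lines. In suitable orthonormal bases~$W=W'\oplus0$ with~$W'$ invertible of size~$3$, and then~$\ker N=\ker W$. Either condition in \eqref{equation:matrices} forces~$a$ to preserve~$\ker W$, and the first forces~$b$ to preserve~$\im W$. Being skew, they are of the form~$a'\oplus0$ and~$b'\oplus0$. Now apply the first argument to~$W'$.
  \end{proof}
\end{proposition}

The last step is a special case of a dimension count of Kostant--Rallis \cite{KR}.

\begin{lemma}
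  \label{lemma:centraliser}
  In the notation of section~\ref{subsection:segre},
  \begin{equation}
    \label{equation:segre}
    \dim\fg_f=\sum_\lambda\sum_{i\geq1}(i-1)\,n_{\lambda,i}.
  \end{equation}

  \begin{proof}
    The operator~$[N,-]$ maps skew matrices to symmetric ones and symmetric matrices to skew ones. Up to sign these two maps are adjoint for the trace form, so they have the same rank~$\rho$. The centraliser of~$N$ thus has dimension~$6-\rho$ in~$\fso_4$ and~$16-2\rho$ in~$\fgl_4$. By the formula of Frobenius \cite[chapter~VIII]{Gantmacher} the latter dimension is~$\sum(2i-1)n_{\lambda,i}$. Subtract~$\sum n_{\lambda,i}=4$ and divide by two.
  \end{proof}
\end{lemma}

Evaluating \eqref{equation:segre} on the Segre symbols gives table~\ref{table:quadrics}. This completes the proof of theorem~\ref{theorem:main}.

\begin{remark}
  \label{remark:correction}
  For \quadric7, \quadric9, \quadric{10} and \quadric{13} the values of~$\dim\HH^1$ in \cite[table~2]{Belmans} are~$2,1,1,3$, whereas ours are~$1,0,0,2$. The difference arises already in the group of automorphisms of~$C$ preserving~$\cL_0$ and~$\cL_1$, which by \eqref{equation:sections} is the stabiliser of~$C$ in~$\mathrm{PGL}_2\times\mathrm{PGL}_2$. In affine coordinates~$(s,t)$, with the remaining components of~$C$ at infinity, its identity component is as follows.
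  \begin{center}
    \small
    \begin{tabular}{llll}
      \toprule
      & $f$ & image of $(s,t)$ & group in \cite[table~7]{Belmans} \\
      \midrule
      \quadric7 & $s-t$ & $(\lambda s+\mu,\lambda t+\mu)$ & $\Ga^2$ \\
      \quadric9 & $(t-s^2)(t-1)$ & $(s,t)$ & $\Gm$ \\
      \quadric{10} & $t-s^2$ & $(\lambda s,\lambda^2t)$ & $\Ga$ \\
      \quadric{13} & $t$ & $(\lambda s+\mu,\nu t)$ & $(\Ga\rtimes\Gm)^2$ \\
      \bottomrule
    \end{tabular}
  \end{center}
  For instance, in case \quadric9 the stabiliser preserves the line~$t=1$ and the branch locus~$\{0,\infty\}$ of~$t=s^2$, so it is finite. In the other three cases it multiplies the anticanonical section~$f\,\partial_s\wedge\partial_t$ by~$\lambda^{-1}$. Setting~$\lambda=1$ leaves groups of dimensions~$1,0,0,2$, in agreement with \eqref{equation:segre}.

  All four types occur. Indeed, a general~$\cL_2$ in the component of~$\Pic C$ containing~$\cL_0$ gives an elliptic quadruple, and hence an algebra by \cite[proposition~1.2]{VdB}.
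\end{remark}

\begin{remark}
  The bracket on~$\HH^1$ can be read off from~$f$. For planes it is given by table~\ref{table:syzygies}. For the elliptic quadrics with~$\dim\fg_f>1$, take bases~$x_i,y_i$ of~$V_i$ and put~$d_i=x_i\partial_{y_i}$ and~$h_i=x_i\partial_{x_i}-y_i\partial_{y_i}$. The forms~$x_0y_0x_1y_1$, $x_0^2x_1^2$ and~$x_0^2x_1y_1$ of types \quadric8, \quadric{12} and \quadric{13} are annihilated by~$\langle h_0,h_1\rangle$, $\langle d_0,d_1,h_0-h_1\rangle$ and~$\langle d_0,h_1\rangle$. The form~$(x_0y_1-y_0x_1)^2$ of type \quadric{11} is annihilated by the diagonal~$\fsl_2$. By \eqref{equation:segre} these are the full annihilators.
\end{remark}

\begin{remark}
  The group scheme~$\Aut_\cL(C)$ has dimension at least~$\dim\fg_f$, so it is smooth and may be treated as an algebraic group, as is done in \cite{Belmans}. For quadrics, the Cayley transform embeds a neighbourhood of~$0$ in~$\fs$ into the stabiliser of~$W$ in~$\mathrm{SO}_4\times\mathrm{SO}_4$, which maps to~$\Aut_\cL(C)$ with finite kernel. For planes, each operator in table~\ref{table:syzygies} is tangent to a~$\Gm$ or~$\Ga$ fixing~$f$, so the stabiliser of~$C$ in~$\mathrm{PGL}_3$ has dimension~$\dim\fh$. The orbit of~$\cN$ under its identity component has dimension at most~$\dim\Pic C=1$, and is a point for \plane4 and \plane6, where the gluing constants are preserved. The finite component group has no effect on Hochschild cohomology, and we do not compute it.
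\end{remark}

\begin{remark}
  Over~$\mathbb{C}$ the form~$f$ is a Poisson structure on~$X$. By \cite[lemma~3.3]{HX} its Poisson cohomology in degrees~$1$ and~$2$ is the kernel and cokernel of the map~$\fg\to\rH^0(X,\omega_X^{-1})$, $\xi\mapsto\xi f$. Theorem~\ref{theorem:main} therefore shows that Hochschild and Poisson cohomology have the same dimension in every degree, a relation anticipated in \cite[\S3.2]{Belmans}. The dimensions~$2$ and~$5$ for type \quadric{13} appear on the Poisson side among the examples in \cite[\S3]{HX}.
\end{remark}

\end{document}
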